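\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rz}{\mathcal R}
\newcommand{\HB}{H^1_{\mathcal B}}
\newcommand{\wn}{\widetilde\nabla}

\begin{document}
\title[Hardy spaces, heat kernels and Riesz transforms]{Hardy spaces and heat kernel
estimates: the exact range of $H^p=L^p$, and the Riesz transform on every complete manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a doubling space, satisfying Gaussian or
sub-Gaussian $L^2$ off-diagonal estimates. For $1<p<2$ we show that the associated Hardy space
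$H^p$ equals $L^p$ if and only if the semigroup satisfies $L^p-L^{p'}$ off-diagonal estimates,
and that this condition is open in $p$. For sub-Markovian semigroups, equality for a single
$p\ne2$ is equivalent to the pointwise heat kernel upper bound. We also prove that on every
complete Riemannian manifold the Riesz transform maps the Hardy space $H^1$ defined by the
Brownian maximal function into $L^1$, with an absolute constant. Under doubling and sub-Gaussian
upper bounds this is the usual $H^1$. The radial maximal function cannot be used instead.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hardy spaces adapted to an operator serve as substitutes for Lebesgue spaces when
Calder\'on--Zygmund theory is not available. On doubling spaces they were constructed under
Davies--Gaffney estimates by Auscher, McIntosh and Russ \cite{AMR} and by Hofmann, Lu, Mitrea,
Mitrea and Yan \cite{HLMMY}. Kunstmann and Uhl \cite{KU} treated estimates of higher order.

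In \cite{Ch}, L.~Chen allowed different orders at small and large scales, as happens on fractal
manifolds. Having identified the molecular and square function spaces $H^1$, she proved that
$L^{p_0}-L^{p_0'}$ off-diagonal estimates give $H^p=L^p$ for $p_0<p<p_0'$. She showed that with the
Gaussian scaling this equality fails on some fractal manifolds, for some $p<2$. Finally, she
proved that the Riesz transform maps $H^1$ into $L^1$ under the doubling and sub-Gaussian
hypotheses of \cite{CCFR}.

Two questions remain. The first is to decide exactly when $H^p=L^p$. For divergence form elliptic
operators on $\mathbb R^n$, the range was found by Hofmann, Mayboroda and McIntosh \cite{HMM}, and
Auscher and Egert \cite{AE} showed that it is open. We know of no such result in the generality
of \cite{KU,Ch}.

The second is whether the $H^1-L^1$ estimate needs any hypothesis. R.~Chen, Jiang, B.~Li and
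H.-Q.~Li \cite{CJLL} recently proved the Coulhon--Duong conjecture: the Riesz transform is of weak
type $(1,1)$ on every complete manifold. A weak type bound does not give an $L^1$ estimate on a
Hardy space, and without doubling even the choice of that space is a problem. For instance,
P.~Chen, J.~Li and Yan \cite{CLY} have to adapt the cones to the geometry on a manifold with two ends.

We answer both questions. In Section 3 we characterise the equality $H^p=L^p$. In Section 4 we
prove the $H^1-L^1$ estimate on arbitrary complete manifolds. In Section 5 we compare the Hardy
space used there with that of \cite{Ch}, and give a counterexample for the radial maximal function.

\medskip
\noindent{\bf Notation.} We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if
$a\lesssim b\lesssim a$. The constant $c>0$ may change from line to line. We put
$V(x,r)=\mu(B(x,r))$, denote by $\mathcal M$ the uncentred Hardy--Littlewood maximal operator, and
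set $\mathcal M_2f=(\mathcal M|f|^2)^{1/2}$.

\subsection{The setting}
Let $(M,d,\mu)$ be a metric space with a Borel regular measure such that $0<V(x,r)<\infty$. We say
that \eqref{D} holds if, for some $\nu,\nu'>0$,
\begin{equation}\label{D}\tag{$D$}
(R/r)^{\nu'}\lesssim V(x,R)/V(x,r)\lesssim (R/r)^{\nu},\qquad x\in M,\ R\ge r>0.
\end{equation}
The lower bound, also used in \cite{Ch}, follows from the upper one if $M$ is connected and unbounded.

Fix $1<\beta_1\le\beta_2$. Put $\rho(t)=t^{\beta_1}$, $\gamma(t)=\beta_1/(\beta_1-1)$ for $t<1$, and
$\rho(t)=t^{\beta_2}$, $\gamma(t)=\beta_2/(\beta_2-1)$ for $t\ge1$. Note that $\gamma$ is
non-increasing and larger than $1$. Let $L$ be a non-negative self-adjoint operator on $L^2(M)$,
and write $T_t=e^{-\rho(t)L}$. For $1\le p\le2$ consider the condition
\begin{equation}\label{DGp}\tag{$DG_\rho^p$}
\norm{\one_{B(x,t)}T_t\one_{B(y,t)}}_{p\to p'}\lesssim
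V(x,t)^{\frac1{p'}-\frac1p}\exp\Big(-c\Big(\frac{d(x,y)}t\Big)^{\gamma(t)}\Big),
\quad x,y\in M,\ t>0.
\end{equation}
For $p=2$ this is the Davies--Gaffney estimate $(DG_\rho)$. For $p=1$ it is the pointwise (almost
everywhere) upper bound for the heat kernel, denoted by $(U\!E_\rho)$.

By a \emph{manifold} we mean a connected complete Riemannian manifold without boundary, with its
Riemannian measure. Then $L=\Delta\ge0$ is the Laplace--Beltrami operator, $P_t=e^{-t\sqrt\Delta}$,
and $\Rz=\nabla\Delta^{-1/2}$ is the Riesz transform, set equal to $0$ on $\ker\Delta$. Functions on
manifolds are real-valued.

\subsection{Definitions}
Put $Q_t=\rho(t)LT_t$ and
\[
\mathcal AF(x)=\Big(\int_0^\infty\fint_{B(x,t)}|F(y,t)|^2\,d\mu(y)\frac{dt}t\Big)^{1/2},
\qquad S^\rho f=\mathcal A\big((Q_tf)_{t>0}\big).
\]

\begin{defn}
The space $H^p_{L,\rho}$ is the completion of $\{f\in\overline{R(L)}:S^\rho f\in L^p\}$ for the norm
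$\norm{S^\rho f}_p$. We write $H^p_{L,\rho}=L^p$ if $\norm{S^\rho f}_p\simeq\norm f_p$ for all
$f\in L^2$, infinite values being allowed. This forces $\ker L=\{0\}$.
\end{defn}

Now let $M$ be any manifold, $M_+=M\times(0,\infty)$ and $\mathcal L=\partial_t^2-\Delta$. Let $Z_s$ be
the diffusion generated by $\mathcal L$, killed at the time $\zeta$ when it reaches $t=0$ or explodes.
Let $G$ be its Green operator. For $f\in L^2(M)$ put
\[
u(x,t)=P_tf(x),\qquad f^*=\sup_{s<\zeta}|u(Z_s)|,\qquad Nf(x)=\sup_{d(x,y)<t}|u(y,t)|.
\]

\begin{defn}
Let $\alpha_n$ be measures on $M_+$ whose potentials $G\alpha_n$ increase to the function
$(x,t)\mapsto t$. The \emph{Brownian Hardy norm} of $f\in L^2(M)$ is
$\norm f_{\HB}=\lim_n\mathbb E_{\alpha_n}f^*$.
\end{defn}

Such measures exist, and the limit does not depend on them (Section \ref{pot}). If $M$ is
stochastically complete one may take $\alpha_n=\mu\otimes\delta_n$, so that
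\[
\norm f_{\HB}=\lim_{T\to\infty}\int_M\mathbb E_{(x,T)}f^*\,d\mu(x).
\]
This is the probabilistic $H^1$ norm of Burkholder, Gundy and Silverstein \cite{BGS} and Varopoulos
\cite{Va}. For $p>1$ the same formula with $p$-th moments returns $L^p$, by Doob's inequality.

\subsection{Main results}
We shall use \cite[Theorem 1.6]{Ch}:
\begin{equation}\label{Chen}
\text{\eqref{D} and $(DG_\rho^{p_0})$, $1\le p_0<2$, imply $H^p_{L,\rho}=L^p$ for $p_0<p<p_0'$.}
\end{equation}
(The lower bound for all $f\in L^2$ follows by duality from the upper bound for $p'$.) Our first
result adds the endpoints and the converse.

\begin{thm}\label{A}
Assume \eqref{D} and $(DG_\rho)$, and let $1<p<2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H^p_{L,\rho}=L^p$;
\item[(ii)] $(DG_\rho^p)$ holds;
\item[(iii)] $(DG_\rho^{p_0})$ holds for some $p_0<p$;
\item[(iv)] for some $p_0<p$, $H^q_{L,\rho}=L^q$ whenever $p_0<q<p_0'$.
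\end{enumerate}
\end{thm}

For sub-Markovian semigroups there is a dichotomy, which also covers $p>2$.

\begin{thm}\label{B}
Assume \eqref{D}, $(DG_\rho)$ and $\sup_{\tau>0}\norm{e^{-\tau L}}_{1\to1}<\infty$. If $(U\!E_\rho)$
holds, then $H^p_{L,\rho}=L^p$ for all $1<p<\infty$. Otherwise $H^p_{L,\rho}\neq L^p$ for every
$p\in(1,\infty)\setminus\{2\}$.
\end{thm}

We do not know whether, without the $L^1$ bound, equality for a single $p>2$ implies $(DG^{p'}_\rho)$.

\begin{cor}\label{C}
Let $M$ be a non-compact doubling manifold and $\rho(t)=t^2$. The Gaussian heat kernel upper bound is
equivalent to $\norm{S^\rho f}_p\lesssim\norm f_p$ for any one $p\in(1,2)$, and to
$\norm f_p\lesssim\norm{S^\rho f}_p$ for any one $p\in(2,\infty)$. All these inequalities fail if the
heat kernel satisfies $h_\tau(x,x)\gtrsim V(x,\tau^{1/m})^{-1}$ for $\tau\ge1$, with $m>2$.
\end{cor}

The counterexample in \cite[Theorem 1.8]{Ch} requires two-sided sub-Gaussian bounds,
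$V(x,r)\simeq r^d$ for $r\ge1$, $m<d/2$ and $d/(d-m)<p<2$. We turn to the Riesz transform.

\begin{thm}\label{R}
There is an absolute constant $C$ such that, on every manifold and for every $f\in L^2$,
\begin{equation}\label{R1}
\norm{\Rz f}_1\le C\norm f_{\HB}.
\end{equation}
Moreover,
\begin{equation}\label{R2}
\norm{\Rz f}_p^p\le\Big(3+\frac p{2-p}\Big)\norm{Nf}_p^p,\qquad 0<p<2.
\end{equation}
\end{thm}

By the next result, \eqref{R1} is \cite[Theorem 1.9]{Ch} with both of its hypotheses removed. Put
$N_\rho f(x)=\sup_{d(x,y)<s}|u(y,\rho(s)^{1/2})|$.

\begin{thm}\label{E}
On a manifold satisfying \eqref{D} and $(U\!E_\rho)$, we have
$\norm f_{\HB}\simeq\norm{N_\rho f}_1\simeq\norm{S^\rho f}_1$ for all $f\in L^2$.
\end{thm}

The other natural candidate for a general statement is false.

\begin{prop}\label{F}
There is a complete surface of infinite volume on which the inequality
$\norm{\Rz f}_1\lesssim\norm{\sup_t|P_tf|}_1$ fails.
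\end{prop}

\section{Preliminaries}

\subsection{Off-diagonal estimates}
Assume \eqref{D} and $(DG_\rho)$. A ball of radius $R\ge t$ is covered by $O((R/t)^\nu)$ balls of
radius $t$. We can partition $M$ into Borel sets $M_i\subset B(x_i,t)$, with $t$-separated centres,
and then $\sup_i\sum_je^{-cd(x_i,x_j)/t}\lesssim1$. We call this a \emph{$t$-partition}.

\begin{lem}
For Borel sets $E,F$, for $0<\sigma\le\rho(t)$ and $k\ge0$,
\begin{align}
\norm{\one_Ee^{-\sigma L}\one_F}_{2\to2}&\lesssim\exp\big(-c(d(E,F)/t)^{\gamma(t)}\big),\label{set}\\
\norm{\one_E(\sigma L)^ke^{-\sigma L}\one_F}_{2\to2}&\lesssim\exp\big(-c\,d(E,F)/t\big).\label{der}
\end{align}
\end{lem}

\begin{proof}
As $\gamma$ is non-increasing, we may take $\sigma=\rho(t)$. Then \eqref{set} is Schur's test for the
blocks of a $t$-partition. For unit vectors $f_1,f_2$ supported in $F,E$, the function
$z\mapsto\langle e^{-z\sigma L}f_1,f_2\rangle$ is holomorphic and bounded by $1$ on
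$\operatorname{Re}z>0$. It is $O(e^{-cd(E,F)/t})$ on $[1/2,1]$. By the two constants theorem, the same
bound, with a smaller $c$, holds on $|z-1|=1/2$. Cauchy's formula gives \eqref{der}.
\end{proof}

The next lemma shows that the decay in $(DG_\rho^p)$ is automatic. In the Gaussian case, results of
this type are proved in \cite{CS} by the Phragm\'en--Lindel\"of theorem.

\begin{lem}\label{diag}
Let $1\le p<2$. Then $(DG_\rho^p)$ is equivalent to
\begin{equation}\label{N}
\norm{\one_{B(x,t)}T_t\one_{B(y,t)}}_{p\to2}\lesssim V(x,t)^{\frac12-\frac1p},\qquad x,y\in M,\ t>0.
\end{equation}
In that case, for $k\ge0$, $B=B(y,t)$ and $f\in L^2$,
\begin{align}
\norm{(\rho(t)L)^kT_tf}_{L^{p'}(B)}&\lesssim\mu(B)^{\frac1{p'}-\frac12}
e^{-cd(B,\operatorname{supp}f)/t}\norm f_2,\label{dual}\\
\Big(\fint_B|(\rho(t)L)^kT_tf|^{p'}\Big)^{1/p'}&\lesssim
\sup_{j\ge0}\Big(\fint_{2^jB}|f|^2\Big)^{1/2}.\label{avg}
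\end{align}
\end{lem}

\begin{proof}
H\"older's inequality shows that $(DG^p_\rho)$ implies \eqref{N}. Assume \eqref{N}. Let $f\in L^2$ be
supported in $B$, and put $X=\mu(B)^{1/2-1/p}\norm f_p$. For $R\ge t$ set
\[
t_k=4^{-k}t,\qquad F_k=\{z:d(z,B)\ge2^{-k}R\},\qquad a_k=\norm{T_{t_k}f}_{L^2(F_k)}.
\]
Covering $B$ and $B(y,2R)$ by balls of radius $t_k$, we get from \eqref{N} and \eqref{D}
\begin{equation}\label{crude}
\norm{T_{t_k}f}_{L^2(B(y,2R))}\lesssim(4^kR/t)^{3\nu}X.
\end{equation}
Write $T_{t_k}=e^{-(\rho(t_k)-\rho(t_{k+1}))L}T_{t_{k+1}}$, and split $T_{t_{k+1}}f$ according to
$F_{k+1}$. The set $M\setminus F_{k+1}$ lies in $B(y,2R)$, at distance at least $2^{-k-1}R$ from $F_k$.
So \eqref{set} gives
\[
a_k\le a_{k+1}+C(4^kR/t)^{3\nu}\exp\big(-c(2^kR/t)^{\gamma(t)}\big)X.
\]
Also $a_k\lesssim e^{-c2^k}\norm f_2\to0$ by \eqref{set}. Summing over $k$ yields
\begin{equation}\label{tail}
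\norm{T_tf}_{L^2(\{d(\cdot,B)\ge R\})}\lesssim\exp\big(-c(R/t)^{\gamma(t)}\big)X.
\end{equation}
This extends to $0\le R\le t$, by \eqref{crude} with $k=0$ and $R=t$.

Let $\rho(t')=\rho(t)/2$, so that $t/2\le t'\le t$. By covering, \eqref{tail} also holds with $T_{t'}f$
on the left. For $g$ supported in $B(x,t)$, write
$\langle T_tf,g\rangle=\langle T_{t'}f,T_{t'}g\rangle$, and integrate separately over the points closer
to $x$ and the remaining points. On each part one factor has the required decay, and $(DG_\rho^p)$
follows. Similarly, composing \eqref{tail} for $T_{t'}$ with \eqref{der} gives the dual of
\eqref{dual}. Decomposing $f$ over the annuli around $B$ gives \eqref{avg}.
\end{proof}

\subsection{Potential theory on $M_+$}\label{pot}
Let $M$ be a manifold and $\wn=(\nabla,\partial_t)$. The subordination formula is
\begin{equation}\label{sub}
P_t=\int_0^\infty\eta_t(\sigma)e^{-\sigma\Delta}d\sigma,\qquad
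\eta_t(\sigma)=\frac{te^{-t^2/4\sigma}}{2\sqrt\pi\,\sigma^{3/2}}.
\end{equation}
Hence $P_bh\le(b/a)P_ah$ for $h\ge0$ and $a\le b$. Also $P^*h=\sup_tP_t|h|$ is of weak type $(1,1)$
with an absolute constant, by the Hopf--Dunford--Schwartz theorem; see \cite{St}. The Green operator
is symmetric, and
\begin{equation}\label{green}
Gh(\cdot,t)=\frac12\int_0^\infty\int_{|t-s|}^{t+s}P_\sigma h(\cdot,s)\,d\sigma\,ds.
\end{equation}

We use the following standard facts about the transient diffusion $Z$; see \cite{BG,Gr}. Every
excessive function is an increasing limit of potentials $Gh_k$ with $h_k\ge0$. A bounded excessive
function $\psi$ lies in $W^{1,2}_{\rm loc}$ and satisfies $\mathcal L\psi\le0$ weakly. If $H\ge0$ and
$-\mathcal LH\ge h\ge0$ weakly, then $H\ge Gh$ a.e. An a.e.\ inequality between excessive functions
holds everywhere.

The function $t$ is excessive, so measures $\alpha_n$ with $G\alpha_n\uparrow t$ exist. If
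$Gh_k\uparrow\psi$, then $\int Gh_k\,d\alpha_n=\iint h_k\,G\alpha_n\,d\mu\,dt$ increases in both $k$
and $n$. Thus
\[
\kappa(\psi):=\lim_n\int\psi\,d\alpha_n=\lim_k\iint t\,h_k\,d\mu\,dt
\]
does not depend on $(\alpha_n)$. This is the classical energy functional \cite{Get}. It is monotone and
countably additive, and $\kappa(Gh)=\iint t\,h\,d\mu\,dt$. If $\Phi\ge0$ is continuous and
non-decreasing, then $z\mapsto\mathbb E_z\Phi(f^*)$ is excessive, by the Markov property and the
continuity of paths. In particular $\norm f_{\HB}=\kappa(z\mapsto\mathbb E_zf^*)$.

\begin{lem}\label{vert}
For every excessive $\psi$, with an absolute constant,
\[
\int_M\sup_{t>0}\int_t^{4t}\one_{\{\psi(x,s)>1/4\}}\frac{ds}s\,d\mu(x)\lesssim\kappa(\psi).
\]
\end{lem}

\begin{proof}
By monotone convergence we may take $\psi=Gh$. Put $h_0=\int_0^\infty s\,h(\cdot,s)\,ds$, so that
$\norm{h_0}_1=\kappa(\psi)$. In \eqref{green}, the range $s\le t/2$ contributes at most $3P_{t/2}h_0$.
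The rest, $e(\cdot,t)$, has $L^1$ norm at most $t\int_{t/2}^\infty\norm{h(\cdot,s)}_1ds$. Therefore
$\iint e\,d\mu\,dt/t\le2\kappa(\psi)$. It remains to note that
$\one_{\{\psi>1/4\}}\le\one_{\{P^*h_0>1/24\}}+8e$.
\end{proof}

\section{Comparison of Hardy spaces and Lebesgue spaces}

In this section we assume \eqref{D} and $(DG_\rho)$.

\subsection{Self-improvement of the off-diagonal estimates}
The point is that $T_tg$ satisfies a reverse H\"older inequality at all scales. We then run Gehring's
argument \cite{Ge}; see \cite{ABES} for general versions with tails.

\begin{prop}\label{open}
If $(DG_\rho^p)$ holds for some $1<p<2$, then $(DG_\rho^{p_0})$ holds for some $p_0<p$.
\end{prop}

\begin{proof}
Put $r=p'$ and $\tau=\rho(t)$. Let $g$ be supported in $B_0=B(x_0,t)$, with $\norm g_2^2=\mu(B_0)$, and
let $f=T_tg$. Summing \eqref{dual} over a $t$-partition gives $\int|f|^r\lesssim\mu(B_0)$. The averages
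of $|g|^2$ over balls of radius at least $t$ are $O(1)$. So by \eqref{avg},
\begin{equation}\label{big}
\fint_{B(x,t)}|\tau^kL^ke^{-\tau'L}g|^r\lesssim1,\qquad x\in M,\ \tau\le\tau'\le2\tau,
\end{equation}
for each $k\ge0$. Taking $k=0$ and covering, we get $\fint_B|f|^r\lesssim1$ for every ball $B$ of radius
at least $t$.

Now let $B=B(x,s)$ with $s\le t$, and $\sigma=\rho(s)$. Fix an integer $n\ge\nu$. Taylor's formula reads
\[
f=\sum_{k<n}\frac{(\sigma L)^k}{k!}T_sf
+\frac1{(n-1)!}\int_0^\sigma v^{n-1}L^ne^{-(v+\tau)L}g\,dv.
\]
By \eqref{avg}, the $L^r$ average of the sum over $B$ is $\lesssim\inf_B\mathcal M_2f$. By \eqref{big},
that of the integral is $\lesssim(\sigma/\tau)^n(t/s)^{\nu/r}\le1$. Thus there is $C_0$ such that, for
every ball $B$,
\begin{equation}\label{RH}
\Big(\fint_B|f|^r\Big)^{1/r}\le C_0\Big(1+\inf_B\mathcal M_2f\Big),
\end{equation}
and the left side is at most $C_0$ when the radius is at least $t$.

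Let $\lambda\ge\lambda_0:=2C_0$. Almost every point of $\{|f|>\lambda\}$ is the centre of a ball $B$ of
radius less than $t$ with $\fint_{5B}|f|^r\le\lambda^r<\fint_B|f|^r$. By \eqref{RH},
$\mathcal M_2f\ge\lambda/\lambda_0$ on $B$. Vitali's lemma and the weak type $(1,1)$ of $\mathcal M$ give
\[
\int_{\{|f|>\lambda\}}|f|^r\lesssim\lambda^r\mu\{\mathcal M_2f\ge\lambda/\lambda_0\}
\lesssim\lambda^{r-2}\int_{\{|f|>\lambda/(2\lambda_0)\}}|f|^2.
\]
Let $0<\varepsilon\le1$. Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over
$(\lambda_0,\Lambda)$. With $f_\Lambda=\min(|f|,\Lambda)$, and since $r>2$, we obtain
\[
\int|f|^rf_\Lambda^\varepsilon\le\lambda_0^\varepsilon\int|f|^r+C\varepsilon\int|f|^rf_\Lambda^\varepsilon,
\]
where $C$ does not depend on $\varepsilon,\Lambda,B_0,g$. All terms are finite. Choose
$C\varepsilon\le1/2$ and let $\Lambda\to\infty$. We get $\int|f|^{r+\varepsilon}\lesssim\mu(B_0)$, that is,
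\[
\norm{T_t\one_{B_0}}_{2\to r+\varepsilon}\lesssim\mu(B_0)^{\frac1{r+\varepsilon}-\frac12}.
\]
By duality \eqref{N} holds with the exponent $p_0=(r+\varepsilon)'$, and Lemma \ref{diag} applies.
\end{proof}

\subsection{The range of $H^p=L^p$}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{open} gives (ii)$\Rightarrow$(iii), \eqref{Chen} gives (iii)$\Rightarrow$(iv), and
(iv)$\Rightarrow$(i) is trivial.

For (i)$\Rightarrow$(ii) we use only that $\ker L=\{0\}$ and $\norm{S^\rho f}_p\lesssim\norm f_p$. If
$z\in B(x,t)$ and $2t\le s\le4t$, then $B(x,t)\subset B(z,s)$ and $V(z,s)\lesssim V(x,t)$. Integrating
$(S^\rho f)^p$ over $B(x,t)$ therefore gives
\[
\Big(\int_{2t}^{4t}\norm{Q_sf}^2_{L^2(B(x,t))}\frac{ds}s\Big)^{1/2}
\lesssim V(x,t)^{\frac12-\frac1p}\norm f_p.
\]
Since $\ker L=\{0\}$, we have $T_{2t}f=\int_{2t}^\infty Q_sf\,\frac{\rho'(s)}{\rho(s)}ds$ in $L^2$, and
$\rho'(s)/\rho(s)\simeq1/s$. Apply the last estimate with $2^jt$ in place of $t$, and sum over $j\ge0$
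using the lower bound in \eqref{D}. We find
\[
\norm{T_{2t}f}_{L^2(B(x,t))}\lesssim V(x,t)^{\frac12-\frac1p}\norm f_p.
\]
After replacing $t$ by $t/2$ and covering, this gives \eqref{N}. We conclude by Lemma \ref{diag}.
\end{proof}

\subsection{Pointwise estimates and counterexamples}
Step 1 below is Coulhon's extrapolation argument \cite{Co}, with volume weights as in \cite{BCS}.

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is \eqref{Chen} with $p_0=1$. The second follows from Theorem \ref{A} and the next
two steps.

\smallskip
\emph{Step 1: $(DG_\rho^p)$ for some $1<p<2$ implies $(U\!E_\rho)$.} Put $v_t=V(\cdot,t)$. For a
$t$-partition, \eqref{tail} and \eqref{D} give
\[
\norm{v_t^{1/2}T_t(\one_{M_j}g)}_{L^2(M_i)}\lesssim
e^{-cd(x_i,x_j)/t}\norm{v_t^{1/p'}g}_{L^p(M_j)}.
\]
By Schur's test, the inclusion $\ell^p\subset\ell^2$ and H\"older's inequality,
\[
\norm{v_t^{1/2}T_tg}_2\lesssim\norm{v_t^{1/p'}g}_p\le
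\norm g_1^{1-\vartheta}\norm{v_t^{1/2}g}_2^{\vartheta},\qquad\vartheta=2/p'<1.
\]
Fix $g\in L^2$ with bounded support, and put $k(t)=\norm{v_t^{1/2}T_tg}_2$. By \eqref{set} and \eqref{D},
$k$ is bounded on every interval $(0,t_0]$. Write $T_t=T_{t'}^2$ with $\rho(t')=\rho(t)/2$. The $L^1$
bound on the semigroup gives $k(t)\lesssim\norm g_1^{1-\vartheta}k(t')^\vartheta$. Taking suprema over
$(0,t_0]$, we get $k(t)\lesssim\norm g_1$, with a constant independent of $t_0$. This gives \eqref{N} with
$p=1$, and hence $(U\!E_\rho)$.

\smallskip
\emph{Step 2: if $r>2$ and $\norm f_r\lesssim\norm{S^\rho f}_r$ on $L^2$, then $(DG_\rho^{r'})$ holds.}
The semigroup is uniformly bounded on $L^1$ and $L^\infty$. By Stein interpolation \cite{St} it is bounded
analytic on $L^r$. Put $A_sF(z)=(\fint_{B(z,s)}|F|^2)^{1/2}$. By the inequalities of Jensen and Minkowski,
\[
\norm{A_sF}_r\lesssim\norm F_r,\qquad
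\norm{S^\rho f}_r^2\le\int_0^\infty\norm{A_sQ_sf}_r^2\frac{ds}s.
\]
Let $g$ be bounded and supported in $B(x,t)$, and let $X=V(x,t)^{1/r-1/2}\norm g_2$. For
$0<\sigma\le\tau=\rho(t)$ put $f=e^{-\sigma L}g$ and $k(\sigma)=\norm f_r$. The function $k$ is bounded.
Analyticity gives
\[
\norm{A_sQ_sf}_r\lesssim\rho(s)\norm{Lf}_r\lesssim\frac{\rho(s)}\sigma k(\sigma/2).
\]
On the other hand, let $\ell=\max(s,t)$. Then \eqref{der} gives
$A_sQ_sf(z)\lesssim V(z,s)^{-1/2}e^{-cd(z,x)/\ell}\norm g_2$, whence
\[
\norm{A_sQ_sf}_r\lesssim(\ell/s)^{\nu/2}V(x,\ell)^{\frac1r-\frac12}\norm g_2.
\]
Let $0<\delta<1$. Use the first bound where $\rho(s)\le\delta\sigma$ and the second elsewhere. With both
sides of \eqref{D}, this yields
\[
k(\sigma)\le C\delta\,k(\sigma/2)+C\Big(\frac\tau{\delta\sigma}\Big)^{\nu/2}X.
\]
Multiply by $(\sigma/\tau)^{\nu/2}$, take the supremum over $\sigma\le\tau$, and fix $\delta$ with
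$C2^{\nu/2}\delta\le1/2$. We obtain $\norm{T_tg}_r=k(\tau)\lesssim X$. By duality \eqref{N} holds with the
exponent $r'$, and Lemma \ref{diag} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The Davies--Gaffney estimate with $\rho(t)=t^2$ holds on every manifold \cite{Gr}, and
$\ker\Delta=\{0\}$ because the volume is infinite. The arguments above used only the one-sided
inequalities in the statement, so the equivalences follow. Finally, the Gaussian upper bound and the
stated lower bound would give $V(x,\tau^{1/2})\lesssim V(x,\tau^{1/m})$ for $\tau\ge1$. This contradicts
the lower bound in \eqref{D}.
\end{proof}

\section{The $H^1-L^1$ boundedness of the Riesz transform on complete manifolds}

In this section $M$ is an arbitrary manifold, $f\in L^2(M)$, and all implicit constants are absolute. We
follow the distribution function method of Fefferman and Stein \cite{FS}. Sawtooth regions are replaced by
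the regions above graphs of Sobolev functions, so that no balls are needed.

\subsection{A Rellich inequality above a graph}
A Rellich identity for Poisson extensions, with a weight independent of $t$, was used by P.~Chen, Duong,
J.~Li and Yan \cite{CDLY} to treat $p>2$ under a gradient estimate for the heat semigroup. Here the weight
is a cut-off along a graph, and the resulting error term is absorbed by completing a square.

\begin{lem}\label{rel}
Let $\omega$ be a finite signed measure on $[1,2]$ of total mass $1$, and put
\[
W(x,t)=\int s\,u(x,st)\,d\omega(s),\qquad D(x,t)=\int(\partial_tu)(x,st)\,d\omega(s).
\]
Let $0\le\theta\in W^{1,2}_{\rm loc}(M)$ with $\nabla\theta\in L^2$. Suppose that $|W(x,t)|\le\lambda$
whenever $t>\theta(x)$, for a.e.\ $x$. Then
\begin{equation}\label{rel1}
\int_{\{\theta=0\}}|\Rz f|^2\le\lambda^2\norm{\nabla\theta}_2^2+2\iint_{\{t>\theta(x)\}}|WD|\,d\mu\,dt.
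\end{equation}
If $\omega=\delta_1$, so that $W=u$, we also have
\begin{equation}\label{rel2}
\int_{\{\theta=0\}}|\Rz f|^2\le\lambda^2\norm{\nabla\theta}_2^2+\lambda^2\mu\{\theta>0\}
+\int_{\{\theta=0\}}f^2.
\end{equation}
\end{lem}

\begin{proof}
Let $Y(t)=\int\Rz P_{st}f\,d\omega(s)$. By the spectral theorem, $Y$ is a smooth $L^2$-valued function of
$t>0$, tends to $\Rz f$ as $t\to0$, and tends to $0$ as $t\to\infty$. Moreover
\[
\partial_tY=-\nabla W,\qquad\int Y\cdot\nabla\phi=-\int D\phi\quad\text{for all }\phi\in W^{1,2}(M).
\]
The second identity uses completeness, which gives $W^{1,2}(M)=W_0^{1,2}(M)$.

Let $F$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$\xi(x,t)=F((t-\theta(x))/\varepsilon)$. Then
\[
\partial_t\xi\ge0,\qquad\int_0^\infty\partial_t\xi\,dt=1,\qquad\nabla\xi=-\partial_t\xi\,\nabla\theta.
\]
Since $|W|\le\lambda$ where $\partial_t\xi\ne0$, we have $\xi W\in W^{1,2}(M)$ for each $t$. Taking
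$\phi=\xi W$ gives
\begin{align*}
\frac d{dt}\int\xi|Y|^2
&=\int\partial_t\xi\,\big(|Y|^2-2W\,Y\cdot\nabla\theta\big)+2\int\xi WD\\
&=\int\partial_t\xi\,|Y-W\nabla\theta|^2-\int\partial_t\xi\,W^2|\nabla\theta|^2+2\int\xi WD.
\end{align*}
Integrate over $(0,T)$, noting that $\xi=0$ for $t\le\varepsilon$ and that $\nabla\theta=0$ a.e.\ on
$\{\theta=0\}$. For $T>2\varepsilon$ we obtain
\[
\int_\varepsilon^{2\varepsilon}\frac{F'(t/\varepsilon)}\varepsilon\int_{\{\theta=0\}}|Y(t)|^2\,d\mu\,dt
\le\norm{Y(T)}_2^2+\lambda^2\norm{\nabla\theta}_2^2-2\int_0^T\!\!\int\xi WD\,d\mu\,dt.
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ proves \eqref{rel1}. If $\omega=\delta_1$, then
$2WD=\partial_t(u^2)$. After an integration by parts, the last term is at most
\[
\iint\partial_t\xi\,u^2\le\lambda^2\mu\{\theta>0\}
+\int_\varepsilon^{2\varepsilon}\frac{F'(t/\varepsilon)}\varepsilon\int_{\{\theta=0\}}u^2\,d\mu\,dt,
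\]
and \eqref{rel2} follows.
\end{proof}

\begin{proof}[Proof of \eqref{R2}]
Let $O=\{Nf>\lambda\}$, an open set. Suppose that $O\ne M$ and $\mu(O)<\infty$, and put
$\theta=d(\cdot,M\setminus O)$. Then $\{\theta>0\}=O$, $|\nabla\theta|\le\one_O$, and
$|u(x,t)|\le\lambda$ for $t>\theta(x)$. Since $|f|\le Nf$ a.e., \eqref{rel2} and Chebyshev's inequality give
\[
\mu\{|\Rz f|>\lambda\}\le3\mu\{Nf>\lambda\}+\lambda^{-2}\int_{\{Nf\le\lambda\}}(Nf)^2.
\]
This is trivial in the excluded cases. Integrate against $p\lambda^{p-1}d\lambda$.
\end{proof}

\subsection{A weight associated with the Brownian maximal function}
Put $\chi(v)=\min(1,(2v-1)_+)$.

\begin{lem}\label{weight}
If $\norm f_{\HB}<\infty$, there is a function $w\ge|u|/2$ on $M_+$ with the following property. Set
\[
g(x,t)=\Big(\int_t^{4t}w(x,s)\frac{ds}s\Big)^{1/2},\qquad g^*(x)=\sup_{t>0}g(x,t).
\]
Then $g(\cdot,t)\in W^{1,2}(M)$ for all $t$, and
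\begin{equation}\label{wt}
\norm{g^*}_2^2+\iint t|\nabla g|^2\,d\mu\,dt+\iint t\,\frac{|\partial_tu|^2}w\,d\mu\,dt
\lesssim\norm f_{\HB}.
\end{equation}
The quotient is read as $0$ on $\{w=0\}$, where $u=0$ and so $\partial_tu=0$ a.e.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $\psi_j(z)=\mathbb E_z[\min(2^{-j}f^*,1)^2]$. This function is excessive, and
$\min(2^{-j}|u|,1)^2\le\psi_j\le1$. Since $\sum_j2^j\min(2^{-j}a,1)^2\le4a$ for $a\ge0$,
\begin{equation}\label{sumk}
\sum_j2^j\kappa(\psi_j)\le4\norm f_{\HB}.
\end{equation}
Fix $j$ and write $\psi=\psi_j$, $v=2^{-j}u$. Then $v^2\le\psi$ wherever $\psi<1$. Hence
\[
H=15(\psi-\psi^2/2)-(1-\psi)^2v^2
\]
satisfies $0\le H\le15\psi$. As a function of $(\psi,v)$, it has $\partial_\psi H\ge0$ for $\psi\le1$.
Since $\mathcal L\psi\le0$ and $\mathcal Lv=0$, the chain rule gives, in the weak sense,
\begin{align*}
-\mathcal LH&\ge(15+2v^2)|\wn\psi|^2-8(1-\psi)v\,\wn\psi\cdot\wn v+2(1-\psi)^2|\wn v|^2\\
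&\ge|\wn\psi|^2+(1-\psi)^2|\wn v|^2.
\end{align*}
For the second inequality, bound the mixed term by
$(1-\psi)^2|\wn v|^2+16v^2\one_{\{\psi<1\}}|\wn\psi|^2$. It follows that the potential of the right side
is at most $15\psi$. Applying $\kappa$, we get
\begin{equation}\label{bell}
\iint t\Big(|\wn\psi_j|^2+4^{-j}(1-\psi_j)^2|\wn u|^2\Big)d\mu\,dt\le15\kappa(\psi_j).
\end{equation}

Let $\phi_j=\chi(2\psi_j)$, which is $0$ where $\psi_j\le1/4$ and $1$ where $\psi_j\ge1/2$. Define
\[
w=\sum_j2^j\phi_j^2.
\]
If $2^j\le|u|<2^{j+1}$ then $\phi_j=1$, so $w\ge|u|/2$. The bound for $g^*$ follows from Lemma \ref{vert}
and \eqref{sumk}.

Next, $g(x,t)$ is the norm of $(2^{j/2}\phi_j(x,ts))_{j,s}$ in $\ell^2\otimes L^2((1,4),ds/s)$. Thus
\[
|\nabla g(x,t)|^2\le16\sum_j2^j\int_t^{4t}|\nabla\psi_j(x,s)|^2\frac{ds}s,
\]
and \eqref{bell}, \eqref{sumk} give the assertions about $\nabla g$.

Finally, at a point where $0<w<\infty$, choose $j$ with $w<2^j\le2w$. Then $\phi_j<1$, so $\psi_j<1/2$.
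Therefore $1/w\le8\sum_j2^{-j}(1-\psi_j)^2$. The last term of \eqref{wt} is now bounded by \eqref{bell} and
\eqref{sumk}.
\end{proof}

We shall use the vertical averages
\[
w_1(x,t)=\int_t^{2t}w\frac{ds}s,\qquad I(x,t)=\int_t^{2t}|\partial_su|\frac{ds}s,\qquad
J(x,t)=\int_t^{2t}\frac{|\partial_su|^2}w\frac{ds}s,
\]
where the integrands are evaluated at $(x,s)$. They satisfy
\begin{equation}\label{IJ}
I^2\le w_1J,\qquad\iint tJ\,d\mu\,dt\lesssim\norm f_{\HB},\qquad
w_1(x,t)\le g(x,t')^2\ \text{ for }t/2\le t'\le t.
\end{equation}

\subsection{The $H^1-L^1$ estimate}

\begin{proof}[Proof of \eqref{R1}]
Assume that $\norm f_{\HB}<\infty$. For $\lambda>0$ define
\begin{gather*}
\theta_\lambda(x)=\Big(3\int_0^\infty\chi\big(g(x,t)/\sqrt\lambda\big)^2\,t\,dt\Big)^{1/2},
\qquad O_\lambda=\{g^*>\sqrt\lambda/2\},\\
E(\lambda)=\frac{12}\lambda\iint_{\{\sqrt\lambda/2<g<\sqrt\lambda\}}t|\nabla g|^2\,d\mu\,dt.
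\end{gather*}
Then $\theta_\lambda=0$ outside $O_\lambda$. By Fubini's theorem and \eqref{wt},
\begin{equation}\label{cost}
\int_0^\infty\big(\mu(O_\lambda)+E(\lambda)\big)d\lambda\lesssim\norm f_{\HB}.
\end{equation}

Suppose that $\mu(M\setminus O_\lambda)>0$. We claim that $\theta_\lambda\in W^{1,2}_{\rm loc}$ and
$\norm{\nabla\theta_\lambda}_2^2\le E(\lambda)$. Indeed, truncate the integral defining $\theta_\lambda$ at
$t=n$. This gives functions in $W^{1,2}(M)$ that increase to $\theta_\lambda$, vanish outside $O_\lambda$,
and satisfy the gradient bound. Apply the Poincar\'e inequality on smooth, connected, relatively compact
domains meeting $M\setminus O_\lambda$ in positive measure. The sequence is thus bounded in
$W^{1,2}_{\rm loc}$, which proves the claim.

If $w_1(x,t)>\lambda$, then $g(x,t')>\sqrt\lambda$ for $t'\in[t/2,t]$, so that
$\theta_\lambda(x)^2\ge9t^2/8$. Hence
\[
w_1(x,t)\le\lambda\quad\text{whenever }t>\theta_\lambda(x).
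\]
Take $d\omega=(28-18s)\,ds$ on $[1,2]$ in Lemma \ref{rel}. This measure has mass $1$ and first moment $0$.
Since $|u|\le2w$, we have $|W|\lesssim w_1$. The vanishing moment gives $|W|\lesssim tI$, and clearly
$|D|\lesssim I$. So $|W|\lesssim\lambda$ above the graph of $\theta_\lambda$, and $|WD|\lesssim tw_1J$.
By \eqref{rel1} and Chebyshev's inequality,
\[
\mu\{|\Rz f|>\lambda\}\lesssim\mu(O_\lambda)+E(\lambda)
+\lambda^{-2}\iint_{\{w_1\le\lambda\}}t\,w_1J\,d\mu\,dt.
\]
This also holds, trivially, if $\mu(M\setminus O_\lambda)=0$. Integrate in $\lambda$. The last term
contributes at most $\iint tJ\,d\mu\,dt$, and we conclude by \eqref{cost} and \eqref{IJ}.
\end{proof}

\section{The Brownian Hardy space and other maximal functions}

\subsection{Manifolds with sub-Gaussian heat kernel estimates}
Assume \eqref{D} and $(U\!E_\rho)$. Then $M$ is stochastically complete \cite{Gr} and
$\ker\Delta=\{0\}$. We recall what we need from \cite[Section 3]{Ch}. Fix $\varepsilon>0$ and a large
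integer $K$. For a ball $B$ of radius $r$, let $C_1=4B$ and $C_i=2^{i+1}B\setminus2^iB$ for $i\ge2$. A
\emph{molecule} is a function $a=\Delta^Kb$ such that, for some $B$,
\[
\norm{(\rho(r)\Delta)^kb}_{L^2(C_i)}\le\rho(r)^K2^{-i\varepsilon}\mu(2^iB)^{-1/2},
\qquad0\le k\le K,\ i\ge1.
\]
The following facts are contained in \cite[Theorems 3.2, 3.3 and their proofs]{Ch}.
\begin{enumerate}
\item[(a)] If $f\in L^2$ and $S^\rho f\in L^1$, then $f=\sum_j\lambda_ja_j$ in $L^2$, with molecules $a_j$
and $\sum_j|\lambda_j|\lesssim\norm{S^\rho f}_1$.
\item[(b)] If $\mathcal AF\in L^1\cap L^2$ and
$\pi F=\int_0^\infty(\rho(s)\Delta)^KT_sF(\cdot,s)\frac{\rho'(s)}{\rho(s)}ds$, then
$\norm{S^\rho\pi F}_1\lesssim\norm{\mathcal AF}_1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{E}]
Throughout, $s$ and $t$ are related by $t^2=\rho(s)$, so that $ds/s\simeq dt/t$.

\smallskip
\emph{Step 1: $\norm f_{\HB}\lesssim\norm{N_\rho f}_1$.} This is the argument of \cite{BGS}. By
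$(U\!E_\rho)$ and stochastic completeness, there is $\delta>0$ such that
$e^{-\sigma\Delta}\one_{B(y,s)}(y)\ge1/2$ for $\sigma\le\delta t^2$. By \eqref{sub},
$P_t\one_{B(y,s)}(y)\ge c$.

Let $O=\{N_\rho f>\lambda\}$. If $|u(y,t)|>\lambda$, then $B(y,s)\subset O$, and so $P_t\one_O(y)\ge c$.
Optional stopping gives $\mathbb P_{(x,T)}(f^*>\lambda)\le c^{-1}P_T\one_O(x)$. Integrate in $x$ and
$\lambda$.

\smallskip
\emph{Step 2: $\norm{N_\rho f}_1\lesssim\norm{S^\rho f}_1$.} By (a), it suffices to bound
$\norm{N_\rho a}_1$ for a molecule $a$. We have $\Delta^KP_t=\partial_t^{2K}P_t$ and
\begin{equation}\label{subder}
|t^n\partial_t^n\eta_t(\sigma)|\lesssim t\sigma^{-3/2}e^{-t^2/8\sigma},\qquad n\ge0.
\end{equation}
Let $d(x,y)<s$ and $R=\max(s,d(x,z))$. Put $\sigma=\rho(\ell)$ in \eqref{sub} and use $(U\!E_\rho)$. The
kernels of $P_t$ and $(t^2\Delta)^KP_t$ at $(y,z)$ are then bounded by a multiple of
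\[
\int_0^\infty\Big(\frac{\rho(s)}{\rho(\ell)}\Big)^{1/2}\frac{e^{-cR/\ell}}{V(y,\ell)}\frac{d\ell}\ell
\lesssim q_s(x,z):=\Big(\frac{\rho(s)}{\rho(R)}\Big)^{1/2}\frac1{V(x,R)}.
\]
Put $h_i=(|a|+\rho(r)^{-K}|b|)\one_{C_i}$. Using $a$ when $s\le r$ and $b$ when $s>r$, we get
\[
N_\rho a(x)\lesssim\sum_i\sup_{s>0}\ \min\Big(1,\frac{\rho(r)}{\rho(s)}\Big)
\int q_s(x,z)h_i(z)\,d\mu(z).
\]
The $i$-th term is $\lesssim\mathcal Mh_i(x)$. Its integral over $2^{i+2}B$ is therefore
$\lesssim\mu(2^iB)^{1/2}\norm{h_i}_2\lesssim2^{-i\varepsilon}$. Outside $2^{i+2}B$, let $d_x$ be the distance
from $x$ to the centre $x_B$ of $B$. There the term is
$\lesssim(\rho(r)/\rho(d_x))^{1/2}V(x_B,d_x)^{-1}\norm{h_i}_1$, whose integral is again
$\lesssim2^{-i\varepsilon}$. Summing over $i$ gives $\norm{N_\rho a}_1\lesssim1$.

\smallskip
\emph{Step 3: $\norm{S^\rho f}_1\lesssim\norm f_{\HB}$.} Let
$F(\cdot,s)=T_s\big(u(\cdot,2t)-u(\cdot,t)\big)$. By the spectral theorem, $\mathcal AF\in L^2$ and $\pi F$
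is a fixed non-zero multiple of $f$. By (b), it suffices to bound $\norm{\mathcal AF}_1$.

Let $k_s$ be the operator with kernel $V(x,s)^{-1}(1+d(x,z)/s)^{-3\nu-1}$. The integrals of this kernel in
either variable are bounded, and $k_s\simeq k_{s'}$ when $s\simeq s'$. By \eqref{IJ},
\[
|u(\cdot,2t)-u(\cdot,t)|\le2tI\le2t(w_1J)^{1/2}.
\]
So $(U\!E_\rho)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{two}
\mathcal AF(x)^2\lesssim\sup_{s>0}k_s[w_1(\cdot,t)](x)\cdot\int_0^\infty k_s[t^2J(\cdot,t)](x)\frac{ds}s.
\end{equation}
The second factor has $L^1$ norm $\lesssim\norm f_{\HB}$, by \eqref{IJ}.

For the first factor write $g=g_1+g_2$, where $g_1(\cdot,t)=T_sg(\cdot,t)$. By $(U\!E_\rho)$ and \eqref{D},
$g_1(z,t)\lesssim(1+d(x,z)/s)^\nu\mathcal Mg^*(x)$. Hence
$k_s[g_1(\cdot,t)^2]\lesssim(\mathcal Mg^*)^2$. By the spectral theorem,
$\norm{g_2(\cdot,t)}_2\le t\norm{\nabla g(\cdot,t)}_2$. Averaging the last inequality of \eqref{IJ} over
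$t'\in[t/2,t]$, we find
\[
\sup_{s>0}k_s[w_1(\cdot,t)]\lesssim(\mathcal Mg^*)^2+\int_0^\infty k_s[g_2(\cdot,t)^2]\frac{ds}s.
\]
By \eqref{wt}, the right side has $L^1$ norm $\lesssim\norm f_{\HB}$. Now \eqref{two} and the
Cauchy--Schwarz inequality give $\norm{\mathcal AF}_1\lesssim\norm f_{\HB}$.
\end{proof}

\subsection{A counterexample for the radial maximal function}

\begin{proof}[Proof of Proposition \ref{F}]
Let $M=\mathbb R\times\mathbb S^1$, with the metric $dr^2+a(r)^2d\varphi^2$. Here $a$ is smooth and positive,
$a=1$ for $r\le0$, and $a=e^{-r^2}$ for $r\ge1$. Choose $0\le\phi\in C_c^\infty((1,2))$ with $\int\phi=1$,
and put
\[
v_n(r)=\int_{-\infty}^r\frac{\phi(\sigma/n)}{a(\sigma)}\,d\sigma,\qquad f_n=\Delta^{1/2}v_n.
\]
The function $v_n$ is bounded and supported in a set of finite volume, and
$\Delta v_n=-\phi'(r/n)/(na(r))$ has compact support. So $v_n$ is in the domain of $\Delta$. Using
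$\int_\sigma^\infty a\le a(\sigma)/(2\sigma)$ for $\sigma\ge1$, we compute
\[
\norm{v_n}_1\le\pi,\qquad\norm{\Delta v_n}_1=2\pi\norm{\phi'}_1,\qquad
\norm{\Rz f_n}_1=\norm{\nabla v_n}_1=2\pi n.
\]
By \eqref{subder}, $t^2\Delta P_t$ is uniformly bounded on $L^1$. Since
$P_tf_n=\int_t^\infty\Delta P_\sigma v_n\,d\sigma$,
\[
\norm{\sup_t|P_tf_n|}_1\le\int_0^\infty\norm{\Delta P_\sigma v_n}_1d\sigma
\lesssim\int_0^\infty\min(1,\sigma^{-2})\,d\sigma.
\]
The right side does not depend on $n$, while $\norm{\Rz f_n}_1\to\infty$.
\end{proof}

\end{document}
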